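# Constant-overhead Knill error correction on a single code block

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knill error correction allows a quantum code to be decoded under circuit-level noise with its code-capacity decoder, provided that logical Bell states with locally decaying errors are available. Known ways of making such states in constant depth need a growing qubit overhead, a special code, or a large batch of code blocks. Here we prepare them in constant depth with $O(n)$ qubits for a single length-$n$ block of a surface code, a hypergraph product code, or a quasi-cyclic low-density parity-check (LDPC) code with at least logarithmic circulant size. For an arbitrary LDPC stabilizer code, constant overhead is reached with logarithmically many blocks. At physical error rate $p$, the output error is locally decaying with rate $O(p)$. For inverse-polynomial failure probability, the classical processing takes nearly linear time, and it never decodes the target code. Knill error correction with a code-capacity decoder is therefore fault tolerant at constant overhead, with no assumption about a supply of auxiliary states.

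## I. Introduction

A quantum error-correcting code is useful only if it can be decoded from noisy measurements. The usual remedy for measurement noise is to repeat the measurements and decode the whole history [1]. This costs time, and it calls for a different decoder from the one designed for noiseless syndromes (the code-capacity decoder).

Knill error correction (Knill EC) instead teleports the data through a logical Bell state [2]. Murphy, Sahu and Vasmer [3] proved that the code-capacity decoder then suffices under locally decaying circuit noise of rate $p$, with an effective rate $\sqrt{3p}+p$. Their theorem assumes that Bell states with locally decaying errors are supplied. In their simulations these states come from $d$ rounds of syndrome measurement and a separate offline decoder, at a cost of about $2d$ auxiliary blocks per data block. They leave cheaper preparation open.

A single block can be prepared in constant depth by trading time for space. This is known for surface codes [4,5], general CSS LDPC codes [6] and hypergraph product codes [7], always with a growing qubit overhead. Any CSS LDPC code can be converted into a larger single-shot code, also with growing overhead [8]. General states can be prepared with constant space overhead, though not in constant depth [9]. Both costs are constant for special codes with redundant checks, such as higher-dimensional expander products [10] and good locally testable codes [10,11].

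The closest results use batches. Xu *et al.* [12] obtain constant depth and overhead for $\Omega(d)$ blocks of any CSS LDPC code, assuming minimum-weight decoding of the whole batch. Golowich, Chang and Zhu [10] decode efficiently for $\Theta(\sqrt n)$ blocks of certain hypergraph product codes, and note the difficulty of preparing just one. Golowich and Guruswami [13] handle polynomially many blocks of an LDPC code by ejecting them from an inner code. Errors on qubits ejected from one inner block can be correlated, so they place these qubits in different blocks of the batch.

In this work we remove the batch for the standard code families. We prepare the Bell state of any stabilizer code in constant depth, with failure probability $\delta$, using

$$O(W+\rho\lambda+\mathrm{poly}(\lambda))\ \text{qubits},\qquad \lambda=\log(W/\delta).$$

Here $W$ measures the total weight of the generators and $\rho$ counts the diagonal runs in the check matrix. This is $O(n)$ for one surface code block or one quasi-cyclic block, the two kinds of code simulated in Ref. [3]. A variant covers hypergraph products. For $m$ blocks of any LDPC code, CSS or not, the cost is $O(n(m+\log n))$ at inverse-polynomial $\delta$. The effective rate in Knill EC becomes $O(p)$. To our knowledge, no earlier construction has constant depth and constant overhead for a single surface code or general hypergraph product block, even with unlimited classical computation.

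The proof has two main steps. First, we analyse the error-reduction codes of Wills *et al.* [14] with a *noisy* unencoder. We show that the output errors are controlled by the unencoder's own faults, however the incoming errors are correlated. Second, we cut one large code into many copies of a few small pieces, prepare these as a batch, and join them by teleportation.

Section II fixes the model. Section III states the results and proves fault tolerance. Section IV constructs the auxiliary states, and Sec. V discusses limitations. Four lemmas are proved in the appendix.

## II. Preliminaries

### A. Circuits and noise

Circuits consist of preparations of $|0\rangle$ and $|+\rangle$, the gates $H$, $S$ and CNOT, idle steps, and $X$ and $Z$ measurements. A gate may connect any two qubits. A *CSS circuit* uses neither $H$ nor $S$. Our circuits are non-adaptive. Classical computation is noiseless, and all corrections are updates to a Pauli frame.

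A *fault pattern* assigns a Pauli error to each location, and $F$ denotes the set of locations where this error is non-trivial. The pattern is drawn before the circuit runs. The noise is *locally decaying* (LD) with rates $p_\ell$ if

$$\Pr(S\subseteq F)\le\prod_{\ell\in S}p_\ell$$

for every set $S$ of locations. No independence is assumed. All rates equal $p$ unless stated otherwise.

Each decoder below acts on parities that vanish when there are no faults. Residual errors are therefore functions of the fault pattern alone.

**Definition 1. Risk and rate.** The *risk* of a set of fault patterns is its largest probability under any LD noise with the given rates. A set $E$ determined by the fault pattern has *rate* $\tau$ if $\operatorname{risk}(S\subseteq E)\le\tau^{|S|}$ for all $S$. The rate of a Pauli error is that of its support.

**Lemma 1. Disjoint parts of a circuit.** (a) If several events depend on disjoint sets of locations, the risk of their intersection is at most the product of their risks. (b) If errors of rates $\tau_1,\dots,\tau_j$ depend on disjoint sets of locations, their product has rate $\tau_1+\dots+\tau_j$.

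The proof is in Appendix A2.

**Definition 2. Factory.** Let $\mathcal C$ be a circuit without input. A *$(\tau,\delta)$-factory* for $\mathcal C$ is a circuit with a failure event of risk at most $\delta$ and an output Pauli error $E$ of rate $\tau$. Outside the failure event, its reported outcomes and output state must be those of a noiseless run of $\mathcal C$, up to $E$ and a known frame. On failure we set $E=I$.

Any circuit with $s$ non-idle locations can be *flattened* to bounded depth on $O(s)$ qubits by gate teleportation [15]. Each gate acts on halves of fresh EPR pairs, and Bell measurements connect consecutive gates. A fault in the flattened circuit is equivalent to one fault in the original. Flattening preserves the CSS property.

A *CSS state* is a uniform superposition over a binary subspace. It has *size* $s$ if a CSS circuit with $s$ non-idle locations prepares it, using corrections linear in the outcomes.

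Throughout, $C$ and $\gamma$ denote large and small positive constants that may change from line to line. All statements assume that $p$ is below a positive constant $p_0$.

### B. Knill error correction

Consider an $[\![n,k,d]\!]$ stabilizer code with a chosen list of generators. Write $\operatorname{syn}(P)$ for the syndrome of a Pauli operator $P$, and $\Pi_s$ for the projector onto syndrome $s$. The *Bell-state circuit* prepares $n$ EPR pairs between blocks $A$ and $B$, and measures the generators on $B$ with outcome $s$. Up to a known Pauli operator, the result is the logical Bell state.

Let the data block $D$ hold $P|\psi\rangle$, where $|\psi\rangle$ is a code state and $P$ is the known frame. We measure $D$ and $A$ transversally in the Bell basis and record the teleportation byproduct $T$. Errors on $D$, errors on $A$ and faults in this measurement combine, position by position, into one $n$-qubit Pauli error $E$.

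Since $\Pi_s$ acts on $B$, it commutes with the measurement. Block $B$ is therefore left in the state $E_B\Pi_sTPE|\psi\rangle$, where $E_B$ is its own error. This vector is non-zero only if

$$\operatorname{syn}(E)=s+\operatorname{syn}(TP).\tag{1}$$

We pass this exact syndrome to a decoder $\mathcal D$, obtain a recovery $R$, and take $TPR$ as the new frame. If $RE$ is a stabilizer up to phase, then $B$ holds $|\psi\rangle$ up to this frame and $E_B$.

## III. Fault tolerance without a supply of Bell states

Write the generators as the rows of a table with entries $I,X,Y,Z$. Let $W$ be $n$ plus the number of non-identity entries. A *run* is a set of cells $(i,j),(i+1,j+1),\dots,(i+t,j+t)$ with the same non-identity entry. Suppose that, for some ordering of the rows and columns, the non-identity cells are partitioned into $\rho$ runs.

**Theorem 1. Bell-state factory.** There are absolute constants $p_0>0$, $C$ and $c\ge2$ such that the following holds. For every stabilizer code, $p\le p_0$ and $0<\delta<1/2$, the Bell-state circuit has a $(Cp,\delta)$-factory of depth $O(1)$ on

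$$O(W+\rho\lambda+\lambda^c)$$

qubits, where $\lambda=\log(W/\delta)$. Its classical processing takes time $O(W\lambda^c)$.

**Corollary 1. Code families.** Consider LDPC codes of length $n$, and let $\lambda\le n^{1/c}$. With the same depth, rate and processing time, $O(n)$ qubits suffice for one block of:

1. a surface or toric code;
2. a quasi-cyclic code with circulant size $\Omega(\lambda)$;
3. a hypergraph product of two matrices whose dimensions are all $\Omega(\lambda)$;
4. a lifted product over a group with two cyclic subgroups of coprime orders $\Omega(\lambda)$.

For $m$ blocks of any LDPC stabilizer code, $O(n(m+\lambda))$ qubits suffice.

Both statements are proved in Sec. IV. Every factory needs $2n$ output qubits, and its last layer alone causes errors at rate $\Omega(p)$. In cases 1–4, the depth, qubit count and rate are therefore all optimal up to constant factors.

**Theorem 2. Fault tolerance.** Suppose that $\mathcal D$, given exact syndromes, fails with probability at most $f(\tau)$ on every LD Pauli error of rate $\tau$. Starting from a code state, run $M$ rounds of Knill EC with the factories above. Between rounds, allow an extra layer of memory locations on the data, with rate $p_{\rm mem}$. Then each round has constant depth, and

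$$\Pr(\text{some round fails})\le M\,[f(p_{\rm eff})+\delta],\qquad p_{\rm eff}=p_{\rm mem}+C'p,$$

for an absolute constant $C'$. For $m$ separately decoded blocks, $f$ is replaced by $mf$.

*Proof.* In a given round, the error $E$ of Eq. (1) is the product of errors from the previous factory, the current factory, the memory layer, the Bell measurement, and a bounded number of idle layers. These depend on disjoint sets of locations. By Lemma 1(b), $E$ has rate $p_{\rm mem}+C'p$, so $\mathcal D$ fails on it with probability at most $f(p_{\rm eff})$. If no factory and no decoder call fails, Sec. II B shows inductively that every round preserves the logical state. A union bound finishes the proof. ∎

Reference [3] considers input rates $p_1,p_2$, CNOT rate $p_3$ and measurement rate $p_4$. In that setting the same argument gives $p_1+p_2+p_3+2p_4$ in place of $\sqrt{p_1+p_2+p_3}+p_4$. Theorem 2 also shows that the tolerable memory noise is within $O(p)$ of the decoder's code-capacity threshold.

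## IV. Preparing the auxiliary states

### A. Many copies of a small state

We use three lemmas, whose proofs are deferred to Appendices A3–A5. The first runs many copies of a circuit with few internal faults.

**Lemma 2. Suppressing internal faults.** Let $\mathcal C$ be a CSS circuit without input, of bounded depth and on $s$ qubits, and let $L\ge1$. For some $K\le\mathrm{poly}(L)$, a CSS circuit of bounded depth on $O(Ks)$ qubits executes $K$ copies of $\mathcal C$, with processing time $s2^{O(L)}$. In each copy, the only errors are flipped measurement outcomes, of rate $e^{-L}$, and an output error of rate $p^\gamma$.

This is a variant of the result of Ref. [13], and it makes no claim about correlations between copies. We include a proof because we need a bound for every copy and every LD distribution. The proof uses the layered codes and ejection idea of Ref. [13] and the batched preparation of Ref. [12].

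The second lemma raises the reliability without exhaustive decoding. It combines two-stage ancilla distillation [16] with Viderman's method of locating errors [17].

**Lemma 3. Distillation.** Let $\phi$ be a CSS state of size $s$, and let $b\ge1$ be an integer. There is a CSS circuit with $O(sb^2)$ non-idle locations and processing time $\mathrm{poly}(sb)$ that outputs $b^2$ copies of $\phi$. If at most $b$ locations are faulty, every copy has an error of weight at most $b$.

The third lemma removes the correlations.

**Lemma 4. Noisy unencoding.** There is a constant $\alpha>0$ with the following property. For every $k=4^T$ with $T\ge1$, there is a CSS encoder for $k$ qubits with $O(k)$ non-idle locations, whose output is split into $T+1$ layers of at least $\sqrt k$ qubits each. It has an unencoder of bounded depth on $O(k)$ qubits, with processing time $\mathrm{poly}(k)$. There are events $\mathcal B$ and $\mathcal E_S$, for each set $S$ of outputs, that depend *only on faults in the unencoder* and satisfy

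$$\operatorname{risk}(\mathcal B)\le(T+1)e^{-\sqrt k},\qquad \operatorname{risk}(\mathcal E_S)\le p^{\gamma|S|}.$$

Suppose that the incoming Pauli error covers at most a fraction $\alpha$ of each layer, and that $\mathcal B$ does not occur. Then the output error covers $S$ only if $\mathcal E_S$ occurs.

Together these give a batch whose errors are jointly LD.

**Lemma 5. Replication.** Let $\psi$ be a CSS state of size $s$, and let $b\ge1$. For some $K\le\mathrm{poly}(sb)$, the state $\psi^{\otimes K}$ has a $(Cp,\mathrm{poly}(sb)e^{-b})$-factory of bounded depth on $O(sK)$ qubits, with processing time $\mathrm{poly}(sb)$.

*Proof.* Take $\gamma$ from Lemma 4. Fix a CSS code of constant length $n_0$ that corrects $\lceil1/\gamma\rceil$ errors, and encode each qubit of $\psi$ in it.

Let $k$ be the least power of four with $k\ge n_0s$ and $\sqrt k\ge2b/\alpha$. Pad $\lfloor k/(n_0s)\rfloor$ encoded copies of $\psi$ with zeros, and apply the encoder of Lemma 4. This defines a CSS state $\phi$ of size $O(k)$.

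Apply Lemma 3 to $\phi$ and flatten the circuit, which then has $s'=O(kb^2)$ qubits. Execute it through Lemma 2 with $L=1+\ln s'$. In each execution, $b$ or more outcomes are flipped with risk at most $(s'e^{-L})^b=e^{-b}$. Otherwise every copy of $\phi$ has at most $b\le\alpha\sqrt k/2$ errors, besides the output error of rate $p^\gamma$.

On a layer of $N\ge b$ qubits, that output error has weight above $\alpha N/2$ with risk at most $2^Np^{\gamma\alpha N/2}\le e^{-b}$. We declare failure if any of these events occurs, or if $\mathcal B$ occurs for any copy of $\phi$. The total risk is $\mathrm{poly}(sb)e^{-b}$.

Now run a separate unencoder on each copy of $\phi$. Outside failure, an output error covering a set $S$ implies one event $\mathcal E_{S'}$ per unencoder, where the sets $S'$ partition $S$. By Lemma 1(a), the error on all outputs together has rate $p^\gamma$.

Finally, unencode and decode each block of length $n_0$. An output is wrong only if its constant-size circuit has a fault, or its block has more than $1/\gamma$ errors. These two causes have rates $O(p)$ and $2^{n_0}p$, which add by Lemma 1(b). Every stage has bounded depth and constant overhead. ∎

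### B. Assembling a large state

A *bundled circuit* has its wires grouped into bundles of $b$. It is built from three kinds of *module*:

- preparing or measuring a whole bundle in the $X$ or $Z$ basis;
- applying $H$, or applying $S$, to every wire of a bundle;
- a CNOT circuit with $O(jb)$ gates on $j\le b$ bundles.

Its *volume* $V$ is the sum, over all modules, of the number of wires that the module acts on.

**Lemma 6. Assembly.** A bundled circuit with $O(b^3)$ distinct module types has a $(Cp,V\mathrm{poly}(b)e^{-b})$-factory of bounded depth on $O(V)+\mathrm{poly}(b)$ qubits, with processing time $V\mathrm{poly}(b)$.

*Proof.* We use the following property of quantum Tanner codes [18]. For every $b$ there is a CSS LDPC code $\mathcal G$ of length $N=O(b)$ with at least $b$ logical qubits, and a polynomial-time decoder that corrects all errors of weight at most $\gamma N$ from their exact syndrome.

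Encoding into $\mathcal G$ takes $O(b)$ locations. In standard form, each logical $X$ operator is supported on its message qubit and a fixed set of other qubits. Each logical $Z$ operator is supported on its message qubit and a second, disjoint set. We prepare these sets in $|+\rangle$ and $|0\rangle$, measure the checks, and cancel the syndrome by a Pauli operator that commutes with the logical operators. Spare logical qubits are set to $|0\rangle$.

Suppose first that there are no $S$ modules. We use the following resource states.

- For a preparation or CNOT module, we take its Choi state, with every input and output bundle encoded in $\mathcal G$.
- For an $H$ module, we take $b$ EPR pairs with one half encoded in $\mathcal G$ and the other in $\mathcal G$ with $X$ and $Z$ exchanged. Physical Hadamards on the second half then give the encoded Choi state.
- For an output bundle, we take $b$ EPR pairs with one half encoded and the other bare.

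Each is a CSS state whose size is proportional to its number of wires. For each type, we run enough copies of the factory of Lemma 5 in parallel. Rounding up wastes $\mathrm{poly}(b)$ qubits per type. By Lemma 1(a), the joint error has rate $Cp$.

Join consecutive modules by transversal Bell measurements, and implement measurement modules transversally. All these measurements happen at once. Each call to the decoder of $\mathcal G$ sees an error of rate $O(p)$, so it fails with risk at most $2^N(Cp)^{\gamma N}\le e^{-b}$. If nothing fails, gate teleportation implements the circuit up to a known frame. Only the errors on the bare halves remain.

To remove the $S$ modules, we use a phase catalyst [19]. A CNOT followed by a CZ, both from a wire to a catalyst qubit, applies controlled-$(iY)$. This acts on the wire as $S^{\pm1}$ when the catalyst has $Y=\pm1$. Prepare one catalyst bundle in $|0\rangle^{\otimes b}$ and use it for every $S$ module, writing CZ with $H$ and CNOT. Its $Y$ eigenvalues are conserved and it is discarded at the end, so we may treat them as $b$ unknown signs.

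To learn the signs, apply the same operation to $b$ extra bundles in $|+\rangle^{\otimes b}$, output them, and measure them in the $Y$ basis. A majority vote gets a given sign wrong with risk at most $2^b(Cp)^{b/2}\le e^{-b}$. Since $S^{-1}=ZS$, known signs only change the frame. The volume becomes $O(V+b^2)$. ∎

*Proof of Theorem 1.* Give each generator an ancilla in $|+\rangle$. Cut the ancillas, $A$ and $B$ into bundles of $b$ consecutive wires, padding where needed. The EPR pairs and the final $X$ measurements of the ancillas have volume $O(W+b)$.

For each non-identity cell $(i,j)$, apply its Pauli operator to qubit $j$ of $B$, controlled by ancilla $i$. Process the runs in increasing order of $i-j$. On every qubit the generators then act in increasing order of $i$. Gates with different targets commute, so this circuit equals the product of the controlled generators, and it measures them.

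Bundle boundaries cut a run of length $t$ into at most $2t/b+3$ pieces. Up to $H$ and $S^{\pm1}$ modules on the target bundle, a piece consists of CNOTs from an interval of one bundle to an interval of another. It is fixed by two starting points and a length, so there are at most $b^3$ types. The volume is $O(W+\rho b)$, and $\rho\le W$. Lemma 6 with $b=\lceil C\lambda\rceil$ gives the theorem. ∎

### C. Code families

*Proof of Corollary 1.* For $m$ blocks, list the $m$ copies of each qubit consecutively, and do the same for each generator. Every cell of the original table becomes one run, so $\rho=O(n)$ and $W=O(mn)$.

In case 1, list the qubits and generators first by their place in the unit cell, and then row by row in the lattice. Each of the finitely many kinds of generator–qubit incidence gives $O(1)$ runs per lattice row. The boundary adds $O(\sqrt n)$ cells, so $\rho=O(\sqrt n)$.

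In case 2, each cyclic permutation matrix consists of at most two runs, so $\rho=O(n/\lambda)$.

In case 3, the qubits and checks form four rectangles with sides $\Omega(b)$ [20]. The CNOTs from one factor connect whole rows to whole rows, and those from the other connect columns to columns. Each group therefore has $O(n/b)$ runs in the appropriate order. Pad the sides to multiples of $b$. We can switch between row bundles and column bundles by transposing each $b\times b$ tile, which is one more module type, with $O(b^2)$ CNOTs. Measuring the $X$ checks and then the $Z$ checks needs a bounded number of switches. Hence $V=O(n)$ and Lemma 6 applies.

In case 4, one factor acts by left multiplication on a group $\Gamma$ and the other by right multiplication [21]. Let $u$ and $v$ generate the two subgroups. Their orders are coprime, so each double coset $\{u^igv^j\}$ is a rectangle with distinct entries. Left multiplication maps each row to a row with a cyclic shift, giving at most two runs. Right multiplication does the same for columns. The argument for case 3 now applies. ∎

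Case 4 includes $\Gamma=\mathrm{PSL}_2(q)$ for odd primes $q=\Omega(\lambda)$, which has cyclic subgroups of orders $q$ and $(q-1)/2$.

## V. Discussion

We have shown that the auxiliary states for Knill EC can be made in constant depth and at constant overhead, for a single block of the standard code families. The target code is decoded once per round, from an exact syndrome. It needs no single-shot property of its own.

The result is asymptotic. The constants are very large, the expanders come from a probabilistic existence proof, and we report no simulations. The factory needs long-range gates, even for the surface code. At constant overhead we guarantee a failure probability as low as $\exp(-n^{\gamma})$, which can be larger than the failure probability of the code itself.

For one block of an LDPC code with no structure, Theorem 1 gives only $O(n\log n)$ qubits at inverse-polynomial $\delta$. Whether this logarithm is necessary remains open.

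## Appendix A: Proofs

### 1. Tools

**Propagation.** In a circuit of bounded depth, each fault affects boundedly many outputs and outcomes, and each of these is affected by boundedly many locations. The propagated errors therefore have rate $p^\gamma$. The union of any two sets of rate $\tau$ has rate $2\sqrt\tau$, because in every splitting of $S$ one part has at least half the elements.

**Clusters.** We use the standard counting method of Ref. [22]. In a graph of bounded degree, fix a vertex set $N$. There are at most $2^{|N|}C^y$ vertex sets of size $y$ all of whose connected components meet $N$.

Suppose that vertices are marked at a small rate $\tau$. Call a set *heavy* if at least a quarter of it is marked. A set of size $y$ is heavy with risk at most $2^y\tau^{y/4}$. Summing over $y\ge y_0\ge1$ gives

$$\operatorname{risk}\big(\text{some heavy set of size}\ge y_0\text{ has all components meeting }N\big)\le2^{|N|}\tau^{y_0/8}.\tag{A1}$$

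For a sparse system of parity checks, join any two variables that share a check. After minimum-weight decoding, each component of the residual error satisfies all the checks. At least half of it belongs to the original error, since otherwise adding it to the estimate would lower the estimate's weight.

**Expanders.** Set $\eta=1/32$, $w=128$ and $\Delta=128w^2$. Let $\mathsf A$ be an $r\times4r$ matrix made of four square blocks, each a sum of $w$ permutation matrices. Let $\mathsf B$ be a sum of $\Delta$ permutation matrices of size $r$. We view them both as bipartite multigraphs and, modulo two, as linear maps. For a set $R$ of columns, let $\operatorname{vol}(R)$ be the sum of their degrees and $N(R)$ the set of neighbouring rows.

There is a constant $\beta>0$ such that, for every $r$, the permutations can be chosen so that both $(\mathsf A|\mathsf B)$ and $(\mathsf A|\mathsf B^{\mathsf T})$ satisfy

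$$|N(R)|\ge(1-\eta)\operatorname{vol}(R)\quad\text{whenever }\operatorname{vol}(R)\le\beta r.\tag{A2}$$

To see this, choose the permutations at random, and expose the $v\le r/2$ edges of a set one at a time. Each meets an already visited row with probability at most $2v/r$. The set thus violates (A2) with probability at most $2^v(2v/r)^{\eta v}$. There are at most $(5erw/v)^{v/w}$ sets of volume $v$. Since $1/w=\eta/4$, the product of these bounds is at most $[C(v/r)^{3\eta/4}]^v$, which is at most $10^{-v}$ for small $\beta$. The sum over $v$ and both graphs is less than one.

By (A2), at least $(1-2\eta)\operatorname{vol}(R)$ rows receive exactly one edge from $R$. We call them *unique neighbours*. In particular, any set of at most $\beta r/w$ columns of $\mathsf A$ is linearly independent.

### 2. Proof of Lemma 1

A measure of total mass at most one that obeys the LD inequalities becomes an LD distribution when we put the missing mass on the empty pattern. It therefore gives each event a mass no greater than its risk.

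Let $\mathcal E_1,\mathcal E_2$ depend on disjoint location sets $L_1,L_2$, with risks $r_1,r_2$. We may assume that $r_1$ and all the rates are positive. Fix an LD distribution and a set $S\subseteq L_2$, and write $p^S=\prod_{\ell\in S}p_\ell$. The measure $\Pr(\,\cdot\,,S\subseteq F)/p^S$ on patterns in $L_1$ is of the kind just described. Hence

$$\Pr(\mathcal E_1,S\subseteq F)\le r_1p^S.$$

This holds for all $S\subseteq L_2$, so the measure $\Pr(\mathcal E_1,\,\cdot\,)/r_1$ on patterns in $L_2$ is also of that kind. Thus $\Pr(\mathcal E_1\cap\mathcal E_2)\le r_1r_2$, and induction gives (a).

For (b), assign each element of $S$ to one of the errors that covers it. Applying (a) and summing over all assignments gives $(\tau_1+\dots+\tau_j)^{|S|}$. ∎

### 3. Proof of Lemma 2

Fix an integer $d_0\ge1$. We first obtain outcome flips of rate $p^{\gamma d_0}$, with processing time $2^{O(d_0^6)}$ per qubit of $\mathcal C$.

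**The inner code.** Let $\kappa$ be the least power of 16 with $\beta\sqrt\kappa/w\ge d_0$. Define a classical code in levels. Level 0 is a message $y_0$ of $\kappa$ bits. We impose $y_{t+1}=\mathsf Ay_t$ until the length reaches $\sqrt\kappa$, and then $y_{t+1}=y_t$ for $\sqrt\kappa$ further levels. A check has the level of the bit that it defines.

The check matrix $h$ is sparse and has full row rank, and the length is at most $3\kappa$. A non-zero codeword either is non-zero on all the copied levels, or has $y_t\ne0$ and $\mathsf Ay_t=0$ for some $t$. In both cases its weight is at least $d_0$. The codeword $c_a$ of the single message bit $a$ has weight at most $w^t$ on level $t$.

Let $\mathcal Q$ be the hypergraph product of $h$ with itself. Its qubits are the pairs $(i,j)$ of bits and the pairs $(u,v)$ of checks.

- The $Z$ check $(u,j)$ acts on $(i,j)$ when $h_{ui}=1$, and on $(u,v)$ when $h_{vj}=1$.
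- The $X$ check $(i,v)$ acts on $(i,j)$ when $h_{vj}=1$, and on $(u,v)$ when $h_{ui}=1$.

The check matrices $H_X,H_Z$ have full row rank, and $\mathcal Q$ has $O(\kappa^2)$ qubits, $\kappa^2$ logical qubits and distance at least $d_0$ [20]. For message bits $a,a'$, the logical operators $\overline X_{aa'}$ and $\overline Z_{aa'}$ have supports $\operatorname{supp}(c_a)\times\{a'\}$ and $\{a\}\times\operatorname{supp}(c_{a'})$.

**Preparation.** We make $\kappa$ blocks with all logical qubits in $|+\rangle$. Exchanging $X$ and $Z$ gives $|0\rangle$.

1. For each bit $i$ of $h$, prepare a block in physical $|+\rangle$ states and measure its $Z$ checks, obtaining $s_i$.
2. For each check $u$, prepare a block in physical $|0\rangle$ states and measure its $X$ checks, obtaining $t_u$.
3. Apply a transversal CNOT from block $i$ to block $u$ whenever $h_{ui}=1$.
4. Measure each check block in the $Z$ basis, obtaining $z_u$. Measure each non-message bit block $j$ in the $X$ basis, obtaining $x_j$.

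Without faults, the outcomes satisfy

$$\sum_ih_{ui}s_i=H_Zz_u,\qquad \sum_uh_{uj}t_u=H_Xx_j.\tag{A3}$$

For $g\in\ker H_Z$, the product of $X^g$ over the blocks in $c_a$ remains a stabilizer, because $hc_a=0$. Message block $a$ is therefore corrected by $Z^{\sum_jc_a(j)x_j}$, together with an $X$ operator of syndrome $s_a$, chosen linearly.

With faults, the outcomes are flipped at rate $p^\gamma$. Before computing the corrections, we decode each system in (A3) by minimum weight. Place the variables on the Cartesian product of the Tanner graphs of $h$ and $\mathcal Q$, and join vertices at distance at most two. We declare failure if a residual component has $d_0$ or more vertices. By (A1), this has risk $\mathrm{poly}(d_0)p^{\gamma d_0}$, and the prefactor can be absorbed by reducing $\gamma$.

Consider a smaller component $(s,z)$ of the first system. The columns of $h$ with $s_i\ne0$ number fewer than $d_0$, so they are independent. Hence $s_a=H_Zg$, where $g$ is a sum of some of the $z_u$. Up to stabilizers of the prepared state, the component causes the error $X^g$ on block $a$. It causes no error if $s_a=0$.

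A component $(t,x)$ of the second system causes the error $Z^g$, with $g=\sum_jc_a(j)x_j$. By (A3), $H_Xg=\sum_uh_{ua}t_u$. If the component avoids the blocks adjacent to $a$, then $H_Xg=0$ and $|g|<d_0$, so $Z^g$ is a stabilizer.

In both systems, a component affects block $a$ only if it meets that block or an adjacent one. Its effect is supported on its projection onto block $a$. Suppose that the residual error of one type covers a set $S$ in block $a$. The components responsible, together with their projections, form a heavy set of size at least $|S|$, all of whose components meet $S$. By (A1), the error on each prepared block has rate $p^\gamma$ outside failure.

**Running the circuit.** Replace each qubit of $\mathcal C$ by its own $\kappa$ blocks, so that $K=\kappa^3$, and apply the CNOTs transversally. The depth is bounded, so every block still has an error of rate $p^\gamma$, unless one of boundedly many preparations fails. Measure transversally and decode by minimum weight. A wrong logical outcome needs a preparation failure or a residual component of size at least $d_0$. It thus has risk at most $p^{\gamma d_0}$.

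**Ejection.** Define the *height* of a qubit $(x,y)$ of $\mathcal Q$ as $\operatorname{level}(x)-\operatorname{level}(y)$. Heights differ by at most one within any check. In an output block, measure the qubits of positive height in the $X$ basis and those of negative height in the $Z$ basis. Keep the qubits $(a,a')$ and discard the rest.

Apart from $(a,a')$, the support of $\overline X_{aa'}$ has positive height and that of $\overline Z_{aa'}$ has negative height. The kept qubits therefore carry the logical state, up to a frame determined by the outcomes.

Decode the $X$ outcomes by minimum weight, using the $X$ checks that lie entirely at positive height. The sign of $\overline X_{aa'}$ is wrong only if some residual component overlaps it oddly. If this component commutes with every $X$ check of $\mathcal Q$, it is a logical operator and has size at least $d_0$.

Otherwise the component meets an omitted check, so it contains a qubit of height one. It also contains a qubit of $\overline X_{aa'}$, at some height $t\ge1$, and so has size at least $t$. There are at most $w^t$ such qubits. If $\tau$ is the rate of the error on the measured bits, (A1) bounds the risk by

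$$\mathrm{poly}(d_0)\,\tau^{d_0/8}+2\sum_{t\ge1}w^t\tau^{t/8}\le p^\gamma.$$

The $Z$ outcomes are treated in the same way. Adding direct errors and preparation failures, each output qubit of each copy is wrong with risk at most $p^\gamma$.

**Joint bounds within a copy.** The error at a qubit of $\mathcal C$ depends only on the gadgets in its backward light cone. Any set $S$ of qubits contains at least $|S|/C$ with pairwise disjoint light cones. By Lemma 1(a), the flips in one copy have rate $p^{\gamma d_0}$ and its output error has rate $p^\gamma$. Each decoding problem has $O(\kappa^3)=O(d_0^6)$ variables and is solved by exhaustive search.

**Iteration.** The result is again a CSS circuit of bounded depth, so we can apply the construction to it. Each copy then sees only LD outcome flips of rate $p^{\gamma d_0}$, followed by an output error. After six applications in total, the flips in $\mathcal C$ have rate $p^{\gamma d_0^6}$. The output error is a product of six errors of rate $p^\gamma$, so it has rate $p^\gamma$ for a smaller $\gamma$. The depth and overhead remain bounded. Taking $d_0=\lceil CL^{1/6}\rceil$ proves the lemma. ∎

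### 4. Proof of Lemma 3

Let $\phi$ be the uniform superposition over $\ker H$, where $H$ has full row rank. Take $\mathsf A$ with $r=Cb$. Choose an information set for $\ker\mathsf A$, of size at least $3r$, with systematic codewords $c_a$.

An *$X$ round* acts on $4r$ copies of $\phi$. At each qubit position, it measures the $Z$ parities across the copies given by the rows of $\mathsf A$. Row $u$ yields a string $z_u$. It then measures the copies $j$ outside the information set in the $X$ basis, obtaining $x_j$, and applies $Z^{\sum_jc_a(j)x_j}$ to each remaining copy $a$. Without errors, $Hz_u=0$ and the remaining copies are again in the state $\phi$.

Call a position *bad* if a fault occurs at that position in any round. There are at most $b$ bad positions. Let $\mathcal V$ be the span of the corresponding columns of $H$. Suppose that at most $b$ input copies have $X$ errors, with syndromes $e_i$. Then

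$$Hz_u\equiv\sum_i\mathsf A_{ui}e_i\pmod{\mathcal V}.\tag{A4}$$

Each erroneous copy and each fault affects boundedly many rows. The set $R_0$ of rows with $Hz_u\ne0$ therefore has size $O(b)$.

Start with $U=\emptyset$. While some copy outside $U$ has at least $w/2$ edges into $R_0\cup N(U)$, add it to $U$. At every step, $|N(U)|\le|R_0|+w|U|/2$. By (A2), $w|U|\le3|R_0|$ as long as $w|U|\le\beta r$. For large $C$ the process therefore stops within this range, and the columns in $U$ are independent.

We claim that $U$ contains every copy with $e_i\notin\mathcal V$. Otherwise, let $U'$ be the set of such copies outside $U$. Some member of $U'$ has at least $(1-2\eta)w$ edges to unique neighbours of $U'$. By (A4), each of these rows lies in $N(U)$ or in $R_0$. That member would have been added to $U$, a contradiction.

Apply a left inverse of the columns in $U$ to the strings $Hz_u$, and take the estimate to be zero outside $U$. By (A4), this recovers every $e_i$ modulo $\mathcal V$, although the decoder does not know $\mathcal V$. Correct each output by an $X$ operator with the estimated syndrome. Up to stabilizers of $\phi$, all remaining $X$ errors lie on bad positions.

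Run $4r$ such rounds on separately prepared copies. A round with no fault in it or in its inputs has perfect outputs, so at most $b$ rounds produce $Z$ errors. Regroup the outputs so that each new group has one copy from each round, and repeat the procedure with $X$ and $Z$ exchanged.

Each new group has at most $b$ inputs with $Z$ errors, so these errors are also confined to bad positions. The second stage adds $X$ errors of different copies position by position, which keeps them on bad positions. We obtain at least $9r^2\ge b^2$ copies from $O(sr^2)$ locations, and all the processing takes polynomial time. ∎

### 5. Proof of Lemma 4

**The code.** We cascade the error-reduction code of Ref. [14], following Spielman [23]. For $0\le t<T$, stage $t$ has a message of $k_t=k/2^t=4r$ qubits. It adds $r$ qubits in $|0\rangle$ and $r$ in $|+\rangle$, and applies a CNOT circuit of bounded depth:

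$$|x,0,u\rangle\mapsto|x+\mathsf A^{\mathsf T}u,\ \mathsf Ax+\mathsf Bu,\ u\rangle.$$

The first register is layer $t$. The other two form the message of stage $t+1$. The last message, of $k_T=\sqrt k$ qubits, is layer $T$.

The unencoder inverts the stages in reverse order and measures the added qubits. We flatten it, and process its outcomes in the original order.

An $X$ error $(e_1,\xi,e_2)$ on the three registers, or a $Z$ error $(e_1,e_2,\xi)$, gives

$$\text{message error }e_1+\mathsf A^{\mathsf T}e_2,\qquad\text{syndrome }\mathsf He+\xi,$$

where $e=(e_1,e_2)$. Here $\mathsf H=(\mathsf A|\mathsf B+\mathsf A\mathsf A^{\mathsf T})$ for $X$ errors and $\mathsf H=(\mathsf A|\mathsf B^{\mathsf T})$ for $Z$ errors.

Degrees and volumes refer to the multigraphs in (A2). The term $\mathsf A\mathsf A^{\mathsf T}$ changes at most $4w^2=\eta\Delta$ entries of each column of $\mathsf B$. A column $j$ of $\mathsf H$ affects at most $\deg(j)/w$ message qubits.

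**One stage.** The decoder repeatedly flips any column $j$ that lowers the syndrome weight by at least $\deg(j)/2$. It then corrects the message according to its estimate of $e$. The total volume flipped is at most twice the initial syndrome weight. The residual $e'$ therefore satisfies

$$\operatorname{vol}(e')\le4\operatorname{vol}(e)+2|\xi|.\tag{A5}$$

Assume that this is at most $\beta r$. As in Ref. [24], we analyse the residual by components. Join two columns if they share a row, either in the multigraph or through $\mathsf A\mathsf A^{\mathsf T}$. Let $R$ be any union of components of $e'$.

At least $(1-3\eta)\operatorname{vol}(R)$ rows are unique neighbours of $R$ that are untouched by its $\mathsf A\mathsf A^{\mathsf T}$ entries. Each such row is unsatisfied unless it lies in $\xi$. On the other hand, column $j$ has weight at most $(1+\eta)\deg(j)$. Since the decoder has stopped, fewer than $(3/4+\eta/2)\deg(j)$ of its rows are unsatisfied. Summing over $R$ gives

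$$|\xi\cap N(R)|\ge\left(\tfrac14-\tfrac72\eta\right)\operatorname{vol}(R)\ge\tfrac18\operatorname{vol}(R).\tag{A6}$$

**All stages stay in range.** Propagate the faults of each stage to the end of that stage. Let $\Phi_t$ be the set of qubits of message $t$ that are hit by faults of stage $t$, or whose measurement is flipped by faults of stage $t-1$. This set depends only on the unencoder's faults and has rate $p^\gamma$.

Let $\mathcal B$ be the event that $|\Phi_t|>\alpha k_t$ for some $t$, where $\alpha=\beta/(40\Delta)$. Its risk is at most $\sum_t2^{k_t}p^{\gamma\alpha k_t}\le(T+1)e^{-\sqrt k}$.

For $t<T$, let $E_t$ be the union of $\Phi_t$ and the supports of the two residual message errors of stage $t$. Let $E_T$ be the union of $\Phi_T$ and the support of the incoming error on layer $T$. At stage $t$, the vector $e_1$ is the incoming error on layer $t$, while $e_2$ and $\xi$ are supported in $E_{t+1}$.

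We show by downward induction that $|E_t|\le2\alpha k_t$. This holds for $t=T$. If it holds for $t+1$, then $e_1$, $e_2$ and $\xi$ each have weight at most $\alpha k_t$. The bound (A5) is then at most $10\Delta\alpha k_t=\beta r$, so (A6) applies. Each residual message error has weight at most $8|\xi|/w\le\alpha k_t/16$, which completes the induction.

**Tracing an output error back to faults.** Let $S_0=S$ be a non-empty subset of $E_0$. Given $S_t\subseteq E_t$ with $t<T$, stop if at least a third of it lies in $\Phi_t$. Otherwise at least a third lies in one of the two residual message errors. Let $R_t$ be the union of the components of that residual that affect $S_t$, and set

$$S_{t+1}=\xi\cap N(R_t)\subseteq E_{t+1}.$$

We have $\operatorname{vol}(R_t)\ge w|S_t|/3$, so (A6) gives

$$|S_{t+1}|\ge\tfrac18\operatorname{vol}(R_t)\ge\max\{4|S_t|,|R_t|\}.\tag{A7}$$

The chain must stop before $t=T$, because message $T$ has only $2^T<4^T$ qubits.

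Call a chain $S_0,R_0,S_1,\dots,S_t$ *admissible* if it satisfies (A7), every component of $R_i$ affects $S_i$, and $S_{i+1}\subseteq N(R_i)$. This definition refers only to the graphs. Let $\mathcal E_S$ be the event that some admissible chain from $S$ has at least a third of its last set in $\Phi_t$. It depends only on the unencoder's faults, and we have shown that it occurs whenever the output error covers $S$.

It remains to count the chains. Given $S_i$ and the size $y=|S_{i+1}|$, there are two choices of error type. The set $R_i$ has at most $y$ columns, and each of its components meets the $O(|S_i|)$ columns that affect $S_i$. There are thus at most $C^y$ choices for $R_i$. Since $|N(R_i)|\le8y$, there are at most $2^{8y}$ choices for $S_{i+1}$.

If the last set has size $y$, the sizes along the chain sum to at most $2y$, and there are at most $2^y$ possible sequences of sizes. The number of such chains is therefore at most $C^y$. Each ends with a third of its last set in $\Phi_t$ with risk at most $2^yp^{\gamma y/3}$. Hence, for small $p$,

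$$\operatorname{risk}(\mathcal E_S)\le\sum_{y\ge|S|}\big(Cp^{\gamma/3}\big)^y\le p^{\gamma|S|/6}.$$

Renaming $\gamma$ completes the proof. ∎
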